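\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pp}{\mathbf p}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\dist}{\mathbf d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Explicit and sharp spacetime bounds for the mass-critical Hartree equation with general data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We estimate the Strichartz norms of solutions to $iu_t+\Delta u=\pm(|x|^{-2}*|u|^2)u$ in terms of the mass alone, for $L^2(\R^d)$ data without symmetry and all $d\ge3$. In the defocusing case they are at most $\exp(m^C)$ at mass $m\geq2$. In the focusing case we find their exact growth, including the constant, as the mass rises to that of the ground state.

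\medskip
\noindent{\bf R\'esum\'e:} Nous majorons par $\exp(m^C)$ les normes de Strichartz des solutions de masse $m\geq2$ de l'\'equation de Hartree $L^2$-critique d\'efocalisante. Dans le cas focalisant, nous donnons un \'equivalent exact de leur borne sup\'erieure pr\`es du seuil.

\section{Introduction}
This paper is about the size of solutions to the mass-critical Hartree equation
\begin{equation}\label{har}
iu_t+\Delta u=\mu F(u),\qquad F(u)=(V*|u|^2)u,\qquad V(x)=|x|^{-2},
\end{equation}
with $u(0)\in L^2(\R^d)$ and $d\ge3$. It is the mean-field model for bosons whose pair potential is repulsive ($\mu=+1$, defocusing) or attractive ($\mu=-1$, focusing).

\begin{definition}
Put $X(I)=L^3_tL_x^{6d/(3d-4)}(I\times\R^d)$. A solution on an interval $I$ is a function that belongs to $C(J;L^2)\cap X(J)$ for each compact $J\subset I$ and satisfies \eqref{har} in Duhamel form. It blows up in a time direction if its $X$ norm in that direction is infinite.
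\end{definition}

By the local theory \cite{MXZ1,MXZ2}, each datum generates a unique maximal solution. It depends continuously on the datum, retains Sobolev regularity and conserves $M(u)=\|u(t)\|_2^2$. In a direction without blowup it is global and scatters. Call $(q,r)$ admissible if $2\le q\le\infty$ and $\frac2q+\frac dr=\frac d2$. Using $L^6_tL_x^{6d/(3d-2)}$ or $L_{t,x}^{2+4/d}$ instead of $X$, as the papers below do, gives the same notions.

Let $Q$ be the ground state, a positive radial Schwartz solution of $\Delta Q+F(Q)=Q$, and set $M_*=M(Q)$. Miao, Xu and Zhao \cite{MXZ2} proved scattering for radial data, assuming $M(u)<M_*$ when $\mu=-1$. Three recent preprints complete the qualitative picture.

\begin{theorem}[Known results]\label{known} Let $d\geq3$.\\
$\bigstar$ (Scattering; Ma, Miao, Rosenzweig and Zheng \cite{MMRZ}) If $\mu=+1$, or if $\mu=-1$ and $M(u)<M_*$, then a maximal solution is global and $\|u\|_{X(\R)}<\infty$.\\
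$\bigstar$ (Ground state; Fan, Li and Zhang \cite[Theorems 1.2, 1.3]{FLZ}) The equation $\Delta Q+F(Q)=Q$ has only one positive radial $H^1$ solution. The kernel of
$$L_+\eta=-\Delta\eta+\eta-(V*Q^2)\eta-2(V*(Q\eta))Q$$
is spanned by $\partial_1Q,\dots,\partial_dQ$.\\
$\bigstar$ (Threshold; Ma, Miao and Zheng \cite[Theorem 1.2]{MMZ}, who assume the previous item) If $\mu=-1$, a maximal solution of mass $M_*$ that blows up is, up to symmetries, $e^{it}Q$ or its pseudo-conformal transform.
\end{theorem}

Fix an admissible pair with $q<\infty$, and for $\mu=\pm1$ define
$$\cS_\pm(m)=\sup\Big\{\int_I\|u(t)\|_{L^r}^q\,dt:\ u\text{ solves \eqref{har} on }I,\ M(u)\le m\Big\}.$$
The arguments of \cite{MXZ2,MMRZ} go through a minimal counterexample. They show that such suprema are finite, but give no estimate for them. We prove the following two theorems.

\begin{theorem}\label{defoc}
There is $C=C(d,q)$ such that $\cS_+(m)\le\exp(m^C)$ for all $m\ge2$.
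\end{theorem}

\begin{theorem}\label{foc}
We have
$$\lim_{m\nearrow M_*}\sqrt{M_*-m}\ \cS_-(m)=\frac\pi2\,\|xQ\|_{L^2}\,\|Q\|_{L^r}^q .$$
The solutions with data $(m/M_*)^{1/2}Q$ attain this limit.
\end{theorem}

With monotonicity and the small data theory, Theorem \ref{foc} gives $\cS_-(m)\sim m^{q/2}(M_*-m)^{-1/2}$ on the whole range $0<m<M_*$. Its proof uses Theorem \ref{known}. The proof of Theorem \ref{defoc} does not, so it is also a new proof of defocusing scattering. We do not claim that Theorem \ref{defoc} is optimal, and we have not been able to decide whether $\cS_+$ grows polynomially.

The closest analogue of Theorem \ref{defoc} is Tao's exponential bound \cite{T} for the radial energy-critical Schr\"odinger equation. Our counting of nested intervals is modelled on that paper and on Bourgain \cite{Bo2}. Cutting off in frequency at a scale set by the Morawetz norm, and then using both the energy and the Morawetz inequality, is Dodson's idea \cite{D1}; it was adapted to \eqref{har} in \cite{MMRZ}. We replace his long-time Strichartz estimate by frequency envelopes propagated through interaction identities, in the spirit of Planchon and Vega \cite{PV} and of Ifrim and Tataru \cite{IT}. For another recent approach to the local mass-critical equation, see Wang \cite{Wa}. The question answered by Theorem \ref{foc} was studied by Duyckaerts and Merle \cite{DM} for energy-critical equations, where the growth is logarithmic, and by Ma \cite{Ma} for intercritical ones.

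To describe the proofs we introduce two quantities. Fix a smooth radial $\varphi$ with $1_{B(0,1)}\le\varphi\le1_{B(0,2)}$. Let $P_{\xi,K}$ be the Fourier multiplier with symbol $\varphi((\cdot-\xi)/K)$.

\begin{definition}[Morawetz size]
For $\xi\in\R^d$ and $K\in2^{\mathbb Z}$, set
$$\|f\|_{Y(I)}=\big\||\nabla|^{\frac{3-d}2}|f|^2\big\|_{L^2(I\times\R^d)}^{1/2},\qquad y_I(\xi,K)=K^{-1/4}\|P_{\xi,K}u\|_{Y(I)}.$$
\end{definition}

Galilean transformations, translations and dyadic scalings of $u$ only relabel the numbers $y_I(\xi,K)$. In the next two statements, and throughout Sections 3 and 4, $I$ is compact, $m\ge2$, and $u\in C(I;H^\infty)$ is a defocusing solution with $M(u)\le m$.

\begin{proposition}[Small Morawetz sizes]\label{leaf}
There is $C_1=C_1(d)$ such that, if $y_I(\xi,K)\le m^{-C_1}$ for all $\xi$ and $K$, then $\|u\|_{X(I)}\le1$.
\end{proposition}

\begin{theorem}[Frequency gaps]\label{gap}
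There is $\kappa_0=\kappa_0(d)\in(0,1)$ with the following property. Suppose that $y_I(0,K)\le\kappa_0$ for all $K\ge1$, and that
\begin{equation}\label{gaphyp}
\int_{N^{-33}\le|\xi|\le N^{33}}|\hat u(t_0,\xi)|^2\,d\xi\le N^{-66}
\end{equation}
for some $t_0\in I$ and some dyadic $N\ge64$. Then $\|P_{0,N}u\|_{Y(I)}^4\lesssim m^{5/2}N^{-1}$.
\end{theorem}

Thus the highest scale with a large Morawetz size on $I$ is visible in $|\hat u(t)|^2$ at every $t\in I$. Only $m^C$ scales can be visible at one time, and this leads to Theorem \ref{defoc}.

\begin{definition}[Distance to the ground state]
Let $G$ be the group of unitary maps $gf(x)=\lambda^{-d/2}e^{i\theta+ix\cdot\xi}f((x-x_0)/\lambda)$. We call $\lambda$ the scale and $\xi$ the frequency of $g$. Put $\dist(f)=\inf_{g\in G}\|f-gQ\|_2$.
\end{definition}

\begin{proposition}[Approach to the ground state]\label{trap}
For every $h>0$ there is $A$ such that $\dist(u(t))\le h$ whenever $\mu=-1$, $M(u)<M_*$, and the $X$ norms of $u$ on $(-\infty,t]$ and on $[t,\infty)$ are both at least $A$.
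\end{proposition}

Near the ground state we construct a virial quantity $D$ that obeys a discrete form of
$$D'\ge2\big(M_*-m+D^2/\|xQ\|_2^2\big)$$
in rescaled time. The lifespan of this Riccati inequality produces the constant in Theorem \ref{foc}. Local virial inequalities near $Q$ appear in \cite{MR,D2,MMZ}. The quadratic term comes from an argument of Banica \cite{Ba}.

Each case has its own difficulty. In the defocusing case $u$ is not almost periodic, so outside a frequency gap it may contain many large waves. Through the convolution they create low-frequency potentials, which we control by transversality. In the focusing case the radiation is only in $L^2$, while all truncation errors must be $o(\dist(u)^2)$ up to negligible tails. Local smoothing achieves this on each unit of rescaled time, so no long-time estimate is needed.

Section 2 collects the tools. Section 3 proves Theorem \ref{gap}, and Section 4 proves Proposition \ref{leaf} and Theorem \ref{defoc}. Section 5 contains Proposition \ref{trap} and the variational facts. We derive the virial inequality in Section 6 and Theorem \ref{foc} in Section 7.

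\section{Preliminaries}
\subsection{Notation}
Constants, including those implied by $\lesssim$, $\sim$ and $O(\cdot)$, depend only on $d$ and $q$ unless indicated. We write $\tau_zf=f(\cdot-z)$ and
$$f_{\le K}=P_{0,K}f,\qquad f_{>K}=f-f_{\le K},\qquad f_K=f_{\le K}-f_{\le K/2}.$$
Sums over frequencies are dyadic. We also set
$$\cV(f)=\int(V*|f|^2)|f|^2,\qquad \cE(f)=\|\nabla f\|_2^2+\tfrac\mu2\cV(f),$$
so that $\cE$ is twice the usual energy.

\subsection{Basic harmonic analysis}
If $\hat f$ is supported in $B(\xi,L)$, then
\begin{equation}\label{bern}
(\nabla-i\xi)f=k*f\ \text{ with }\|k\|_1\lesssim L,\qquad |f|^2\lesssim L^d\langle L\,\cdot\rangle^{-d-2}*|f|^2 .
\end{equation}
The operator $|\nabla|^{(3-d)/2}$ is convolution with a positive measure $k_0$. Here $k_0=\delta$ if $d=3$, and $k_0*k_0=c|x|^{-3}$ if $d\ge4$. Hence $\|f\|_Y=\|(k_0*|f|^2)^{1/2}\|_{L^4_{t,x}}$ is a translation-invariant norm, and convolution with an $L^1$ kernel is bounded on $Y$. Cauchy--Schwarz gives $\|k_0*|f_1f_2|\|_{L^2_{t,x}}\le\|f_1\|_Y\|f_2\|_Y$. Consequently
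\begin{gather}
\iint|\nabla V*(f_1f_2)|\,|f_3f_4|\,dx\,dt\lesssim\prod_{i=1}^4\|f_i\|_Y,\label{Y1}\\
\iiint R^3\langle R(x-y)\rangle^{-4}|f_1(y)|^2|f_2(x)|^2\,dx\,dy\,dt\lesssim\|f_1\|_Y^2\|f_2\|_Y^2.\label{Y2}
\end{gather}
Indeed, for $d\ge4$ both kernels are $O(|x|^{-3})$. For $d=3$ both define bounded operators on $L^2$, the first being a multiple of the Riesz transform.

\subsection{Strichartz estimates}
Put $\|w\|_{Z(I)}=\|w\|_{L^\infty_tL^2_x}+\|(i\partial_t+\Delta)w\|_{L^1_tL^2_x}$ and $p=2+4/d$. Define $\phi_0$ by $\hat\phi_0=1_{[0,1]^d}$. Duhamel's formula writes $w$ as a superposition of free waves, cut off in time, of total $L^2$ size at most $\|w\|_Z$. The Strichartz, local smoothing and bilinear estimates therefore take the following form.

\begin{lemma}[Linear estimates, \cite{KT,CS,Bo1}]\label{lin}
For admissible $(\tilde q,\tilde r)$ and $K\gg1$,
$$\|w\|_{L^{\tilde q}_tL^{\tilde r}_x}\lesssim\|w\|_Z,\qquad \|\langle x\rangle^{-1}w_{>K}\|_{L^2_{t,x}}+\|w_{>K}\,e^{it\Delta}\phi_0\|_{L^2_{t,x}}\lesssim K^{-1/2}\|w\|_Z.$$
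\end{lemma}

A \emph{packet} is a function $\phi$ with $\hat\phi=|\Omega|^{-1/2}1_\Omega\, e^{it_0|\xi|^2-ix_0\cdot\xi}$, where $\Omega$ is a dyadic cube.

\begin{lemma}[Refined Strichartz, \cite{BV}, {\cite[Section 4]{KV}}]\label{ref}
There is $\theta\in(0,1)$ such that
$$\|e^{it\Delta}f\|_{L^p_{t,x}}\lesssim\|f\|_2^{1-\theta}\sup_{\phi\ \mathrm{packet}}|\langle f,\phi\rangle|^\theta .$$
\end{lemma}

The H\"older and Hardy--Littlewood--Sobolev inequalities give
\begin{equation}\label{tri}
\|(V*(f_1f_2))f_3\|_{L^1_tL^2_x}\lesssim\|f_1\|_X\|f_2\|_X\|f_3\|_X.
\end{equation}
So solutions satisfy $\|u\|_Z\lesssim M(u)^{1/2}+\|u\|_X^3$. The usual subdivision into intervals of small $X$ norm also yields the next lemma.

\begin{lemma}[Stability]\label{stab}
Let $\tilde u\in C(I;L^2)$ solve \eqref{har} up to an error $e$, with $\|\tilde u\|_{X(I)}\le A$. If $\eps=\|e\|_{L^1_tL^2_x}+\|u_0-\tilde u(t_0)\|_2$ is small in terms of $A$, then the solution with $u(t_0)=u_0$ exists on $I$, and $\|u-\tilde u\|_{Z(I)}\lesssim_A\eps$.
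\end{lemma}

\subsection{An interaction identity}
We recall the computation of \cite{CKSTT}; for Hartree equations see \cite{GV}. Let $f\in W^{1,1}_tH^k_x$ for all $k$, and suppose that $if_t+\Delta f=Uf+e$ with $U$ real. The densities $\rho=|f|^2$ and $\pp=\Im(\bar f\nabla f)$ satisfy
\begin{align}
\rho_t&=-2\nabla\cdot\pp+2\Im(\bar fe),\label{cont}\\
\pp_t&=-2\nabla\cdot\Re(\nabla\bar f\otimes\nabla f)+\tfrac12\nabla\Delta\rho-\rho\nabla U+\Re(\bar e\nabla f-\bar f\nabla e).\nonumber
\end{align}
Let $a$ be $|x|$, or an even convex function with bounded derivatives of all positive orders. Put
$$\cI_a(f)=\iint\rho(y)\nabla a(x-y)\cdot\pp(x)\,dx\,dy.$$
This is invariant under phase rotations, translations and modulations of $f$. We have
\begin{equation}\label{id}
\frac d{dt}\cI_a(f)=\int\rho(y)H_y\,dy-2\iint\pp(x)\cdot\nabla^2a(x-y)\pp(y)\,dx\,dy+\mathcal R,
\end{equation}
where
\begin{align*}
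H_y&=\int\Big(2\nabla\bar f\cdot\nabla^2a(x-y)\nabla f-\tfrac12\Delta^2a(x-y)\rho-\rho\nabla a(x-y)\cdot\nabla U\Big)dx,\\
\mathcal R&=\iint\nabla a(x-y)\cdot\Big(2\Im(\bar fe)(y)\pp(x)+\rho(y)\Re(\bar e\nabla f-\bar f\nabla e)(x)\Big)dx\,dy.
\end{align*}
Note that $\mathcal R$ is the derivative of $\cI_a$ at $f$ in the direction $-ie$. By Cauchy--Schwarz, the two terms of \eqref{id} containing $\nabla^2a$ have nonnegative sum. Symmetrization shows that a potential $V*\rho$ contributes to $H_y$ the amount
\begin{equation}\label{force}
\iint\frac{(\nabla a(x-y)-\nabla a(z-y))\cdot(x-z)}{|x-z|^4}\rho(x)\rho(z)\,dx\,dz\ \ge0.
\end{equation}

\section{Frequency gaps}
Here we prove Theorem \ref{gap}. All time integrals are over $I$, we put $W=V*|u|^2$, and we assume that
\begin{equation}\label{quiet}
\|u_{\le K}\|_Y\le\kappa_0K^{1/4}\qquad(K\ge1).
\end{equation}
Write $\varphi-\varphi(2\,\cdot)=\sum_{\alpha=1}^n\psi_\alpha$, with smooth $\psi_\alpha$ supported in $B(\xi_\alpha,c_0)\cap\{\frac12\le|\xi|\le2\}$ and $\frac12\le|\xi_\alpha|\le2$. The small constant $c_0(d)$ is fixed in Lemma \ref{trans}. Set $\psi_0=\varphi$.

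For dyadic $L\ge64$, a \emph{piece at frequency $L$} is a function $f=u_{L,\alpha}=\Psi u$, where $\Psi=\psi_\alpha(-i\nabla/L)$ and $0\le\alpha\le n$. It solves
$$if_t+\Delta f=Uf+e,\qquad U=W_{\le L/16},\qquad e=[\Psi,U]u+\Psi((W-U)u).$$
Both $\hat f$ and $\hat e$ are supported in $B(0,3L)$. Let $U'=U$ if $\alpha\ge1$, and $U'=U-V*|f|^2$ if $\alpha=0$. Define
$$\Gamma(f)=\sup_z\iint\big(|e|+L^{-1}|\nabla U'||f|\big)|\tau_zf|\,dx\,dt,\qquad\beta(f)^2=\|f\|_{L^\infty_tL^2_x}^2+\Gamma(f).$$
Finally, put
$$b_K=\sum_{\alpha\ge1}\beta(u_{K,\alpha})\ \ (K\ge64),\qquad b_K=1\ \ (2\le K<64),\qquad\tilde b_L=\sum_{K\ge L/32}\Big(\frac LK\Big)^{1/4}b_K.$$
Since $W$ is bounded and $I$ is compact, $\sup_Kb_K<\infty$.

\begin{lemma}[Morawetz estimate]\label{mor}
A piece $f$ at frequency $L$ satisfies
$$\|f\|_Y^4\lesssim\|f\|_{L^\infty_tL^2_x}^3\|\nabla f\|_{L^\infty_tL^2_x}+L\|f\|_{L^\infty_tL^2_x}^2\Gamma(f)\lesssim L\beta(f)^4.$$
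Moreover, $\|u_K\|_Y\lesssim K^{1/4}b_K$ for $K\ge2$.
\end{lemma}
\begin{proof}
Integrate \eqref{id} with $a=|x|$. The term with $\Delta^2a$ gives $c\|f\|_Y^4$. The terms with $\nabla^2a$ can be dropped, and so can the contribution of $U-U'$, by \eqref{force}. We have $|\cI_a(f)|\le\|f\|_2^3\|\nabla f\|_2$. Applying \eqref{bern} to $f$ and $e$, we see that $U'$ and $\mathcal R$ contribute $O(L\|f\|_{L^\infty_tL^2_x}^2\Gamma(f))$. The last claim follows by summing in $\alpha$, or from \eqref{quiet} if $K<64$.
\end{proof}

\begin{lemma}[Transversality]\label{trans}
There is $C_0\ge1$ such that, for a piece $f$ at frequency $L$ and $K>C_0L$,
$$\sup_z\iiint\langle L(x-y)\rangle^{-2}|u_K(x)|^2|\tau_zf(y)|^2\,dx\,dy\,dt\lesssim\frac{b_K^2\beta(f)^2}{LK}.$$
\end{lemma}
\begin{proof}
It suffices to treat $f'=u_{K,\alpha}$, $\alpha\ge1$, in place of $u_K$. Let $\rho',\pp'$ be its densities and let $\omega=\xi_\alpha/|\xi_\alpha|$. Put $s=L\omega\cdot(x-y-z)$ and
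$$\Theta=\sup_z\iiint\langle s\rangle^{-2}\rho'(x)\rho(y)\,dx\,dy\,dt<\infty.$$
Differentiate $\iint\arctan(s)\rho'(x)\rho(y)\,dx\,dy$ using \eqref{cont}, and integrate over $I$. This gives
$$L\Big|\iiint\langle s\rangle^{-2}\,\omega\cdot\big(\pp'(x)\rho(y)-\rho'(x)\pp(y)\big)\Big|\lesssim\beta(f')^2\beta(f)^2.$$
By \eqref{bern}, $|\pp'-K\xi_\alpha\rho'|\le\|k\|_1\rho'+|k|*\rho'$ with $\|k\|_1\lesssim c_0K$. The same kind of bound holds for $|\pp|$, with $\|k\|_1\lesssim L$. Hence
$$LK\Theta\le C\beta(f')^2\beta(f)^2+CL(c_0K+L)\Theta,$$
with $C$ independent of $c_0$. The last term is absorbed if $c_0$ is small and $C_0$ is large.
\end{proof}

\begin{lemma}[Nonlinear estimate]\label{nl}
A piece $f$ at frequency $L$ satisfies $\Gamma(f)\lesssim\kappa_0^2\,\tilde b_L\,\beta(f)$.
\end{lemma}
\begin{proof}
Write $\beta=\beta(f)$. Let $T$ be one of the operators
$$T\eta=(V*\eta)_R\quad(R\ge L/8),\qquad T\eta=L^{-1}(\nabla V*\eta)_{\le L/16}\quad(\text{and then set }R=L).$$
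We claim that for $K\ge R/4$, all $z$, and arbitrary $f_2,f_3$,
\begin{equation}\label{quad}
\iint|T(u_Kf_2)||f_3||\tau_zf|\lesssim\frac{L}{RK^{1/2}}\,b_K\,\beta\,\|f_2\|_Y\|f_3\|_Y,
\end{equation}
and likewise with $\bar u_K$ in place of $u_K$.

If $K\le C_0L$, then $K\sim R\sim L$. Since $T$ is $R^{-1}\nabla V*$ composed with a kernel of bounded $L^1$ norm, the claim follows from \eqref{Y1} and Lemma \ref{mor}.

Let $K>C_0L$. The kernel of $T$ is $O(R^2\langle Rx\rangle^{-A})$, with $A=d+4$ in the first case and $A=3$ in the second. Cauchy--Schwarz and \eqref{Y2} bound the left side of \eqref{quad} by
$$CR^{-1}\Big(\iiint R^3\langle R(x-y)\rangle^{4-2A}|u_K(y)|^2|\tau_zf(x)|^2\Big)^{1/2}\|f_2\|_Y\|f_3\|_Y.$$
In the second case the weight is $L^3\langle L(x-y)\rangle^{-2}$. In the first case \eqref{bern}, applied to $f$, lets us replace it by $R^{3-d}L^d\langle L(x-y)\rangle^{-2}\lesssim L^3\langle L(x-y)\rangle^{-2}$. Lemma \ref{trans} now proves \eqref{quad}.

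For $K_0\ge1$ we have
$$\eta^{K_0}:=|u|^2-|u_{\le K_0}|^2=\sum_{K>K_0}\big(u_K\bar u_{\le K}+\bar u_Ku_{\le K/2}\big).$$
Summing \eqref{quad} with the help of \eqref{quiet} gives
\begin{equation}\label{quad2}
\iint|T\eta^{K_0}||f_3||\tau_zf|\lesssim\kappa_0^2\Big(\frac LR\Big)^{3/4}\tilde b_L\beta\qquad\text{if }K_0\ge R/8,\quad\|f_3\|_Y\lesssim\kappa_0R^{1/4}.
\end{equation}
We now go through the terms of $\Gamma(f)$.

(i) By inspection of Fourier supports,
$$\Psi((W-U)u)=\sum_{R\ge L/8}\Psi\big((V*\eta^{R/8})_R\,u_{\le32R}\big).$$
The kernel of $\Psi$ has bounded $L^1$ norm, so \eqref{quad2} applies to each term. The sum in $R$ converges.

(ii) The symbol of $\Psi$ is constant for $|\xi|\le L/2$ and for $|\xi|\geq2L$. Hence $[\Psi,U]u=[\Psi,U]\tilde u$, where $\tilde u=\sum_{L/4\le K\le4L}u_K$. If $k$ is the kernel of $\Psi$, then
$$|[\Psi,U]\tilde u|\le\int\!\!\int_0^1|k(z)||z|\,|\tau_{sz}\nabla U|\,|\tau_z\tilde u|\,ds\,dz,\qquad\int|k(z)||z|\,dz\lesssim L^{-1}.$$
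So the commutator, and the $U'$ term for $\alpha\ge1$, reduce to integrals $L^{-1}\iint|\nabla U||f_3||\tau_zf|$. Here $f_3$ is a translate of $\tilde u$ or is $u_{L,\alpha}$ with $\alpha\geq1$. In both cases $\|f_3\|_Y\lesssim L^{1/4}\min(\kappa_0,\tilde b_L)$. Inside $U$, split $|u|^2=|u_{\le L}|^2+\eta^L$. By \eqref{Y1}, the first part contributes at most
$$CL^{-1}\cdot\kappa_0^2L^{1/2}\cdot L^{1/4}\tilde b_L\cdot L^{1/4}\beta.$$
The second part is covered by \eqref{quad2}.

(iii) If $\alpha=0$, then $f=u_{\leq L}$ and
$$U'=(V*\eta^L)_{\le L/16}-\big(V*(|u_{\le L}|^2-|u_{\le L/64}|^2)\big)_{>L/16}.$$
For the first term use \eqref{quad2} with $f_3=f$. For the second use \eqref{Y1}. One factor is $u_{\le L}-u_{\le L/64}$, whose norm is $O(L^{1/4}\tilde b_L)$. The factor $\tau_zf$ has norm $O(L^{1/4}\beta)$, and the other two have norm $O(\kappa_0L^{1/4})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
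By \eqref{cont}, $\beta(f)^2\le\|f(t_0)\|_2^2+3\Gamma(f)$. Lemma \ref{nl} then gives
\begin{equation}\label{rec}
\beta(f)\lesssim\|f(t_0)\|_2+\kappa_0^2\tilde b_L
\end{equation}
for every piece at frequency $L$. Let $w_L=L^{-4}+(LN^{-33})^{1/8}$. Then $\sum_{K\ge L/32}(L/K)^{1/4}w_K\lesssim w_L$. For $\alpha\ge1$ we also have $\|u_{L,\alpha}(t_0)\|_2\lesssim m^{1/2}w_L$. This follows from \eqref{gaphyp} if $2L\le N^{33}$, and from the mass bound otherwise.

The finite number $B=\sup_{K\geq2}b_K/w_K$ therefore satisfies $B\lesssim m^{1/2}+\kappa_0^2B$. Fix $\kappa_0$ so small that $B\lesssim m^{1/2}$. Then $\tilde b_N\lesssim m^{1/2}N^{-4}$. For the piece $v=u_{\le N}$, \eqref{rec} and Lemma \ref{nl} yield
$$\beta(v)\lesssim m^{1/2},\qquad\Gamma(v)\lesssim mN^{-4}.$$

Since $iv_t+\Delta v=F(v)+U'v+e$, we have
$$\frac12\frac d{dt}\cE(v)=\Im\int v\,\nabla\bar v\cdot\nabla U'+\Im\int\overline{(-\Delta v+F(v))}\,e.$$
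Hardy's inequality gives $\|V*|v|^2\|_\infty\lesssim\|\nabla v\|_2^2\lesssim mN^2$. With \eqref{bern}, it follows that $\cE(v)$ varies on $I$ by at most $CmN^2\Gamma(v)\lesssim m^2N^{-2}$. By \eqref{gaphyp}, $\cE(v(t_0))\lesssim m\|\nabla v(t_0)\|_2^2\lesssim m^2N^{-64}$. Hence $\|\nabla v\|_{L^\infty_tL^2_x}\lesssim m/N$. Lemma \ref{mor} now gives $\|v\|_Y^4\lesssim m^{5/2}N^{-1}+m^2N^{-3}$.
\end{proof}

\section{The defocusing bound}
\begin{proof}[Proof of Proposition \ref{leaf}]
Put $\kappa=m^{-C_1}$. If the conclusion fails, we can shrink $I$ so that $\|u\|_{X(I)}=1$. Then $\|u\|_Z\lesssim m^{1/2}$. Below, $c(d)>0$ may decrease from line to line.

We first show that every packet $\phi$ satisfies
\begin{equation}\label{pack}
\|u\,e^{it\Delta}\phi\|_{L^{p/2}_{t,x}}\lesssim m^{1/2}\kappa^c.
\end{equation}
By symmetry we may take $\phi=\phi_0$. Let $\psi=e^{it\Delta}\phi_0$. It is bounded, and $\phi_0\in L^{s'}$ for $2\le s<\infty$. The dispersive estimate thus shows that $\psi\in L^s_{t,x}$ for all $s>2+2/d$. For large dyadic $K$ we have $\|u_{\le K}\|_{L^4_{t,x}}^4\lesssim K^{d-3}\|u_{\le K}\|_Y^4\le K^{d-2}\kappa^4$. Lemma \ref{lin} and a suitable choice of $K$ give
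$$\|u\psi\|_{L^2_{t,x}}\lesssim K^{(d-2)/4}\kappa+K^{-1/2}m^{1/2}\lesssim m^{1/2}\kappa^c.$$
Since $u\in L^p_{t,x}$ and $\psi\in L^{2+3/d}_{t,x}$, we also have $\|u\psi\|_{L^s_{t,x}}\lesssim m^{1/2}$ for some $s<p/2<2$. Interpolation proves \eqref{pack}.

Now let $\|f\|_2\le1$ and $0<\eps<1$. As long as the free evolution of the remainder has $L^p_{t,x}$ norm above $\eps$, subtract its projection onto a packet supplied by Lemma \ref{ref}. Each step lowers the mass by at least $c\eps^{2/\theta}$. So $f$ is a sum of $O(\eps^{-2/\theta})$ packets, with coefficients of modulus at most one, and a remainder whose evolution has norm at most $\eps$. Optimizing in $\eps$, we obtain
$$\|u\,e^{it\Delta}f\|_{L^{p/2}_{t,x}}\lesssim m^{1/2}(\eps^{-2/\theta}\kappa^c+\eps)\lesssim m^{1/2}\kappa^{c}.$$
Writing one factor of $u^2$ by Duhamel's formula, we get $\|u\|_{L^p_{t,x}}^2\lesssim m\kappa^c$. Interpolation with the Strichartz bounds gives $1=\|u\|_X\lesssim m^{1/2}\kappa^c$. This is false if $C_1$ is large.
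\end{proof}

Enlarge $C_1$ so that $\kappa=m^{-C_1}\le\kappa_0$. Call an interval $J$ \emph{$K$-quiet} if $y_J(\xi,K')\le\kappa$ for all $\xi$ and all $K'\ge K$. This property passes to subintervals. Let $d\nu_t=|\hat u(t,\xi)|^2d\xi$. We shall use that
\begin{equation}\label{cmp}
\|P_{\xi,K}u\|_{Y(J)}\lesssim\|P_{\xi',K'}u\|_{Y(J)}\qquad\text{if }B(\xi,2K)\subset B(\xi',K').
\end{equation}

\begin{lemma}[Spreading in frequency]\label{spread}
There is $H\le m^C$, depending only on $m$ and $d$, with the following property. If $J$ is $K$-quiet and $y_J(\xi,K/2)>\kappa$, then for every $t\in J$,
$$\nu_t\otimes\nu_t\big\{(\zeta,\zeta')\in B(\xi,HK)^2:\ |\zeta-\zeta'|\ge K/H\big\}\ge H^{-1}.$$
\end{lemma}
\begin{proof}
Rescale to $K=1$. Take a dyadic $N_1$ comparable to a large constant times $m^{5/2}\kappa^{-4}$. Put $N_2=4N_1^{33}$ and $H=N_2^{132}$. Suppose that the conclusion fails at time $t$. Then there is $\xi_0$ with
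$$\nu_t\big(B(\xi,H)\setminus B(\xi_0,1/H)\big)\le H^{-1/2}=N_2^{-66}.$$
This is trivial if $\nu_t(B(\xi,H))\le H^{-1/2}$, and follows by averaging over $\xi_0$ otherwise.

If $|\xi_0-\xi|>2N_1^{33}$, apply Theorem \ref{gap} with $N=N_1$, after moving $\xi$ to the origin by a Galilean transformation. If $|\xi_0-\xi|\le2N_1^{33}$, apply it with $N=N_2$, after moving $\xi_0$ to the origin. In both cases \eqref{cmp} gives $y_J(\xi,1/2)^4\lesssim m^{5/2}/N_1$. This contradicts the choice of $N_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{defoc}]
By the local theory, Lemma \ref{lin} and \eqref{tri}, it suffices to prove $\|u\|_{X(I)}^3\le\exp(m^C)$ for smooth $u$ and compact $I$. Since $\|u\|_{Y(I)}<\infty$, every $J\subset I$ is $K$-quiet for large $K$. Call $J$ \emph{terminal} if it is $K$-quiet for all $K$. Otherwise let $K(J)$ be the least $K$ for which it is $K$-quiet.

We claim that a nonterminal $J$ splits into at most $m^C$ intervals that are $K(J)/2$-quiet. Rescale to $K(J)=1$, and let $\Xi$ be a maximal $1$-separated subset of $\{\xi:y_J(\xi,1/2)>\kappa\}$. Fix $t\in J$. By Lemma \ref{spread}, $\nu_t(B(\xi,H))\ge H^{-1/2}$ for $\xi\in\Xi$, so $\#\Xi\lesssim mH^{d+1/2}$. The map
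$$J'\longmapsto\sum_{\xi\in\Xi}y_{J'}(\xi,2)^4$$
is a measure on $J$ without atoms, of total mass at most $\kappa^4\#\Xi$. Split $J$ into $O(\#\Xi)$ intervals $J'$ of measure at most $c\kappa^4$. If $c$ is small, \eqref{cmp} gives $y_{J'}(\xi,1/2)\le\kappa$ for every $\xi$ within distance one of $\Xi$. For all other $\xi$ this bound already holds on $J$. The claim follows.

Starting from $I$, split all nonterminal intervals repeatedly. Let $J_1\supset\dots\supset J_k$ be nonterminal intervals of successive generations, and pick $t\in J_k$. The dyadic numbers $K(J_i)$ are distinct. By Lemma \ref{spread}, each set
$$\{(\zeta,\zeta'):K(J_i)/H\le|\zeta-\zeta'|\le2HK(J_i)\}$$
has $\nu_t\otimes\nu_t$ measure at least $1/H$. A point lies in $O(\log H)$ of these sets, so $k\lesssim m^2H\log H$.

The process therefore stops after $m^C$ generations, leaving at most $(m^C)^{m^C}$ terminal intervals. By Proposition \ref{leaf}, each contributes at most one to $\|u\|_X^3$.
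\end{proof}

\section{Concentration compactness and coercivity}
From now on $\mu=-1$.

\begin{proof}[Proof of Proposition \ref{trap}]
We follow the compactness argument of \cite{TVZ,MXZ2}. Suppose that $M(u_n)<M_*$, that $\dist(u_n(0))>h$, and that the $X$ norms of $u_n$ on both half-lines tend to infinity. The profile decomposition \cite{BV} gives, along a subsequence,
$$u_n(0)=\sum_{j\le l}g_n^je^{it_n^j\Delta}\phi^j+w_n^l,\qquad g_n^j\in G.$$
Here $t_n^j\equiv0$ or $t_n^j\to\pm\infty$, the parameters are asymptotically orthogonal, and the mass decouples. Also $\limsup_n\|e^{it\Delta}w_n^l\|_{L^p_{t,x}}\to0$ as $l\to\infty$. By interpolation the same holds in $X$.

Suppose that every $\phi^j$ has mass below $M_*$. By Theorem \ref{known}, the nonlinear profiles $v^j$ have finite $X(\R)$ norm. By the small data theory, $\sum_j\|v^j\|_X^3<\infty$. Let $v_n^j$ be their transformed copies. By \eqref{tri}, $\limsup_n\|\sum_{j\le l}v_n^j\|_Z$ is bounded uniformly in $l$.

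Moreover, $(V*(v_n^i\bar v_n^j))v_n^k\to0$ in $L^1_tL^2_x$ unless $i=j=k$. To see this when $i\ne j$, approximate $v^i$ and $v^j$ in $X$ by continuous functions of compact support. When $i=j\ne k$, do the same for $v^k\in X$ and $V*|v^i|^2\in L^{3/2}_tL_x^{3d/2}$. By orthogonality, the times at which the two transformed supports meet form a vanishing fraction of the duration of one of them. The estimates behind \eqref{tri} then give the limit.

Thus Lemma \ref{stab} applies to $\sum_{j\le l}v_n^j+e^{it\Delta}w_n^l$ for large $l$ and $n$. It bounds $\|u_n\|_{X(\R)}$, a contradiction.

So there is a single profile $\phi$, of mass $M_*$, and the remainder tends to zero in $L^2$. If $t_n^1\to\pm\infty$, the free evolution of $u_n(0)$ is small in $X$ on a half-line, and hence so is $u_n$. Therefore $t_n^1\equiv0$ and $(g_n^1)^{-1}u_n(0)\to\phi$. By Lemma \ref{stab}, the solution with datum $\phi$ blows up in both directions. The pseudo-conformal solution blows up in only one, so Theorem \ref{known} gives $\phi\in GQ$. This contradicts $\dist(u_n(0))>h$.
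\end{proof}

We recall the sharp Gagliardo--Nirenberg inequality \cite[Lemma 7.1]{MXZ2} and the Pohozaev identities:
\begin{equation}\label{gn}
\cV(f)\le\frac{2M(f)}{M_*}\|\nabla f\|_2^2,\qquad\|\nabla Q\|_2^2=M_*,\qquad\cV(Q)=2M_*.
\end{equation}
Put
$$\cE_0(f)=\min_\xi\cE(e^{-ix\cdot\xi}f)=\cE(f)-\frac1{M(f)}\Big|\int\Im(\bar f\nabla f)\Big|^2.$$
The next lemma follows Weinstein's argument \cite{We}. For a global stability estimate of this kind, see Gu and Yang \cite{GY}.

\begin{lemma}[Coercivity]\label{coer}
If $M(f)\le M_*$ and $\|f-Q\|_{H^1}$ is small enough, then
$$\cE_0(f)\gtrsim\dist(f)^2+M_*-M(f).$$
\end{lemma}
\begin{proof}
After a small modulation we may assume that $\cE_0(f)=\cE(f)$. By \eqref{gn}, $\cE(f)\gtrsim M_*-M(f)$. Let $\Lambda=\frac d2+x\cdot\nabla$. After a small change of phase, position and scale, $f=Q+\eta$. Here $\eta=\eta_1+i\eta_2$ is small in $H^1$, with $\eta_1\perp\Lambda Q,\nabla Q$ and $\eta_2\perp Q$. With $L_-=-\Delta+1-V*Q^2$,
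$$\cE(f)+M(f)-M_*=\langle L_+\eta_1,\eta_1\rangle+\langle L_-\eta_2,\eta_2\rangle+O(\|\eta\|_{H^1}^3).$$
Both forms are compact perturbations of $\|\cdot\|_{H^1}^2$. Since $L_-Q=0$ and $Q>0$, the second form is coercive on $Q^\perp$. The first is nonnegative on $Q^\perp$ by \eqref{gn}, so a null vector $\zeta$ there satisfies $L_+\zeta\in\R Q$. As $L_+\Lambda Q=-2Q$, Theorem \ref{known} puts $\zeta$ in the span of $\Lambda Q$ and $\nabla Q$. Thus $L_+$ is coercive on $\{Q,\Lambda Q,\nabla Q\}^\perp$, and
$$\|\eta\|_{H^1}^2\lesssim\cE(f)+\langle\eta_1,Q\rangle^2.$$
The identity $2\langle\eta_1,Q\rangle=M(f)-M_*-\|\eta\|_2^2$ finishes the proof.
\end{proof}

\section{A localized virial inequality}
Let $M(u)\le M_*-\gamma$ with $\gamma>0$, and put $\Sigma=\|xQ\|_2^2$. Starting from a time $t_0$, define $\eps_j=\dist(u(t_j))>0$. Choose $g_j\in G$ with $\|u(t_j)-g_jQ\|_2\le2\eps_j$, and set $t_{j+1}=t_j+\lambda_j^2$, where $\lambda_j$ is the scale of $g_j$.

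Fix a smooth radial $a_0$ with $0\le\nabla^2a_0\le\mathrm{Id}$, equal to $|x|^2/2$ for $|x|\le4$ and affine in $|x|$ for $|x|\ge5$. For a small parameter $h$, put
$$R=h^{-1/100},\qquad K=R^4,\qquad a=R^2a_0(\cdot/R),\qquad P=P_{0,K},\qquad D_j=M_*^{-1}\cI_a\big(Pg_j^{-1}u(t_j)\big).$$

\begin{proposition}[Virial inequality]\label{vir}
There are $c,h_0>0$ such that, if $\eps_j\le h\le h_0$, then $|D_j|\lesssim\eps_j+h^{10}$ and
$$D_{j+1}-D_j+h^{20}\ge\max\Big\{c\eps_j^2,\ \Big(2-\frac CR\Big)\Big(\gamma+\frac{D_j^2}\Sigma\Big)\Big\}.$$
\end{proposition}
\begin{proof}
By symmetry we may assume that $t_j=0$ and $g_j$ is the identity. We work on $[0,1]$. Lemma \ref{stab} gives
\begin{equation}\label{close}
\|u-e^{it}Q\|_Z\lesssim\eps_j.
\end{equation}
If $\|u(t)-gQ\|_2\le2\dist(u(t))$, then $\|gQ-e^{it}Q\|_2\lesssim\eps_j$. The map $g\mapsto gQ$ is an injective immersion, and $gQ\rightharpoonup0$ as $g\to\infty$. So the scale and frequency of $g$ satisfy
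\begin{equation}\label{par}
|\lambda-1|+|\xi|\lesssim\eps_j.
\end{equation}
Applying Lemma \ref{stab} backward to the solitary wave through $gQ$, we find that $\dist(u(t))\sim\eps_j$ on $[0,1]$.

Let $\sigma=\eps_j+h^{10}$, so that $\sigma\le2R^{-100}$. Put
$$\tilde Q=Q_{\le K/100},\qquad w=u-e^{it}\tilde Q,\qquad v=Pu=e^{it}\tilde Q+Pw,\qquad f=\chi v,$$
where $\chi=\varphi(\cdot/R)$. Let $\rho,\pp$ be the densities of $v$, let $\Omega=\{|x|>R\}$, and set $D(t)=\cI_a(v(t))/M_*$. Since $Q$ is real and Schwartz,
\begin{equation}\label{sizes}
\begin{gathered}
\|w\|_Z+\|1_\Omega v\|_{X\cap L^\infty_tL^2_x}\lesssim\sigma,\qquad\|\pp\|_{L^1(\Omega)}\lesssim K\sigma^2,\\
\|v-e^{it}Q\|_{H^1}+\|f-e^{it}Q\|_{H^1}+\|\pp\|_{L^1}\lesssim K\sigma.
\end{gathered}
\end{equation}
Expand $\cI_a(v)$ in powers of $w$. The constant term vanishes. The linear term is $O(\sigma)$ after an integration by parts, because $|\nabla a(x)|\le|x|$ and $|\Delta a|\le d$. The rest is $O(RK\sigma^2)$. Hence $|D(t)|\lesssim\sigma$, which proves the first claim.

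\emph{Step 1: the frequency cutoff.} We have $iv_t+\Delta v=-F(v)+e$ with $e=F(v)-PF(u)$. Write $e=e_1+e_2+e_3$ according to the degree in $w$; the term of degree zero vanishes. Terms containing only $\tilde Q$ and $w_{\le K/8}$ cancel. So each remaining term has a factor $w'\in\{w_{>K/8},Pw_{>K/8}\}$. Lemma \ref{lin} gives $\|\langle x\rangle^{-1}w'\|_{L^2_{t,x}}\lesssim K^{-1/2}\sigma$. We claim that
\begin{equation}\label{errs}
\|e_1\|_{L^1_tL^2_x}\lesssim K^{-3/2}\sigma,\qquad\|e_2\|_{L^1_tL^2_x}\lesssim K^{-1/2}\sigma^2,\qquad\|e_3\|_{L^1_tL^2_x}\lesssim\sigma^3.
\end{equation}
The last bound is \eqref{tri}.

One part of $e_1$ is $[V*\tilde Q^2,P]w_{>K/8}$. Since $|\nabla V*\tilde Q^2|\lesssim\langle x\rangle^{-3}$, its $L^2$ norm is at most $CK^{-1}\|\langle x\rangle^{-1}w_{>K/8}\|_2$. The other parts contain $V*(\tilde Qw')$. As $\tilde Qw'$ has frequencies $\gtrsim K$, this has $L^2$ norm at most $CK^{2-d}\|\tilde Qw'\|_2$. The first bound follows. Note also that $\hat e_1$ is supported in $|\xi|\gtrsim K$.

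For $e_2$ we use $\langle z\rangle V(z)\lesssim V(z)+1$ to move a weight from $\tilde Q$ to $w'$. Each term is then dominated by a trilinear expression with kernel $V+1$ and three factors. These are $f_1=\langle x\rangle|\tilde Q|$, $f_2=\langle x\rangle^{-1}|w'|$, and the modulus $f_3$ of a projection of $w$. By the Hardy--Littlewood--Sobolev and Young inequalities,
$$(V+1)*(f_1f_2),\ (V+1)*(f_2f_3)\in L^d+L^\infty,\qquad(V+1)*(f_1f_3)\in L^\infty.$$
So in every arrangement the $L^2$ norm is at most $C\|f_2\|_2\|f_3\|_{L^2\cap L^{2d/(d-2)}}$. Cauchy--Schwarz in time and the endpoint Strichartz estimate complete \eqref{errs}.

The $L^2$ gradient $\cI_a'$ is a cubic expression with one derivative. On bounded subsets of $H^1$ it satisfies $\|\cI_a'(v_1)-\cI_a'(v_2)\|_2\lesssim R\|v_1-v_2\|_{H^1}$. Also $\|\cI_a'(e^{it}\tilde Q)\|_{H^k}\lesssim_kR$ for all $k$. Thus, whenever $\|v_1-e^{it}\tilde Q\|_{H^1}\lesssim K\sigma$ and $\zeta$ has frequencies $\gtrsim K$,
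\begin{equation}\label{grad}
\|\cI_a'(v_1)\|_2\lesssim R,\qquad|\langle\cI_a'(v_1),\zeta\rangle|\lesssim RK\sigma\|\zeta\|_2.
\end{equation}
With \eqref{errs}, this bounds the last term of \eqref{id}:
$$\int_0^1|\mathcal R|\,dt\lesssim RK^{-1/2}\sigma^2+R\sigma^3\lesssim\sigma^2/R.$$

\emph{Step 2: the spatial cutoff.} For the standing wave, $\pp\equiv0$, so $H_y=0$ for every $y$. By \eqref{force}, $H_y$ is Lipschitz on bounded subsets of $H^1$, uniformly in $y$ and $R$. Hence $|H_y|\lesssim K\sigma$ for $v$, and
$$\int(1-\chi(y)^2)\rho(y)H_y\,dy=O(K\sigma^3).$$
By \eqref{sizes}, the second term of \eqref{id} equals $-2|\int\chi^2\pp|^2+O(K^2\sigma^3)$.

Now let $y\in\operatorname{supp}\chi$. Then $\nabla^2a(x-y)\ge\chi(x)^2\,\mathrm{Id}$ and $|\Delta^2a(x-y)|\lesssim R^{-2}1_\Omega(x)$. The quantity \eqref{force} is at most $\cV(v)$. Since $\int\chi^2|\nabla v|^2=\|\nabla f\|_2^2+\int\chi\Delta\chi\,\rho$, we obtain
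$$H_y\ge2\cE(f)-CR^{-2}\sigma^2-2\int_\Omega(V*\rho)\rho.$$
On $\Omega$ we have $V*\rho\lesssim R^{-2}+V*|Pw|^2$. By \eqref{tri}, the time integral of the last term is $O(R^{-2}\sigma^2+\sigma^4)$. Altogether, for $0\le s\le t\le1$,
\begin{equation}\label{mono}
D(t)-D(s)\ge\frac2{M_*}\int_s^tM(f)\,\cE_0(f)\,dt'-\frac{C\sigma^2}R.
\end{equation}

\emph{Step 3: the change of frame.} Let $\lambda,\xi$ be the scale and frequency of $g_{j+1}$. They obey \eqref{par}. By the invariances of $\cI_a$,
$$M_*D_{j+1}=\cI_{a_\lambda}(v'),\qquad a_\lambda=\lambda^2a(\cdot/\lambda),\qquad v'=P_{\xi,K/\lambda}u(1).$$
The symbol of $P_{\xi,K/\lambda}-P$ is $O(\sigma)$ and is supported at frequencies $\sim K$. So $\|v'-v(1)\|_2\lesssim\sigma^2$, and \eqref{grad} gives $\cI_a(v')-\cI_a(v(1))=O(RK\sigma^3)$. Next, $|\nabla a_\lambda-\nabla a|\lesssim R\sigma1_{|x|>3R}$, and $v'$ obeys the fixed-time bounds in \eqref{sizes}. So $\cI_{a_\lambda}(v')-\cI_a(v')=O(RK\sigma^3)$. Hence
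\begin{equation}\label{jump}
D_{j+1}=D(1)+O(\sigma^2/R).
\end{equation}

\emph{Step 4: lower bounds for the energy.} Both cutoffs take values in $[0,1]$, so $\|u-f\|_2^2\le2(M(u)-M(f))$. Lemma \ref{coer} therefore gives $\cE_0(f)\gtrsim\dist(u(t))^2\gtrsim\eps_j^2$. Put $\delta=D_{j+1}-D_j+h^{20}$. Since $M(f)=M_*+O(\sigma)$, \eqref{mono} and \eqref{jump} imply
\begin{equation}\label{inc}
\delta\ge\Big(2-\frac CR\Big)\int_0^1\cE_0(f)\,dt+\frac{h^{20}}2\gtrsim\sigma^2.
\end{equation}
This is the first lower bound. Applying \eqref{mono} on $[0,t]$ and on $[t,1]$, we also get $|D(t)-D_j|\lesssim\delta$.

Let $x_f$ be the center of mass of $f$. Put $\Sigma_f=\int|x-x_f|^2|f|^2$ and $D_f=\int(x-x_f)\cdot\chi^2\pp$. Apply \eqref{gn} to $e^{-ix\cdot\zeta-ib|x-x_f|^2/2}f$, and minimize over $\zeta\in\R^d$ and $b\in\R$. The result is
$$\cE_0(f)-\frac{D_f^2}{\Sigma_f}\ge\frac{M_*-M(f)}{2M(f)}\cV(f)\ge(1-CK\sigma)\gamma.$$
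We have $\Sigma_f\le\Sigma+CR^2\sigma$. Since $\nabla a(x-y)=x-y$ for $x,y\in\operatorname{supp}\chi$,
$$D_f=\cI_a(f)/M(f)=D(t)+O(RK\sigma^2).$$
Hence $D_f^2=D_j^2+O(\sigma\delta+RK\sigma^3)=D_j^2+O(\delta/R)$, and
$$\cE_0(f)\ge\Big(1-\frac CR\Big)\Big(\gamma+\frac{D_j^2}\Sigma\Big)-\frac{C\delta}R.$$
Inserting this in \eqref{inc} gives the second lower bound.
\end{proof}

\section{Lifetime of near-solitons}
We now prove Theorem \ref{foc}. Let $\gamma=M_*-m$ be small.

\begin{proof}[Proof of the upper bound]
Let $M(u)\le m$. Fix a small $h_0$, and take $A$ from Proposition \ref{trap} with $h=h_0$. We may assume that $\|u\|_{X(\R)}>2A$. Choose $t_0<t_+$ such that the $X$ norms on $(-\infty,t_0]$ and on $[t_+,\infty)$ both equal $A$. Define $t_j$ as in Section 6, and let $n$ be the first index with $t_n>t_+$. Then $\eps_j\le h_0$ for $j<n$. By \eqref{close},
\begin{equation}\label{step}
\int_{t_j}^{t_{j+1}}\|u(t)\|_{L^r}^q\,dt=\|Q\|_{L^r}^q+O(\eps_j)\qquad(j<n).
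\end{equation}
In particular $n$ is finite. The times outside $[t_0,t_n]$ contribute $O(1)$.

We first improve the bound on $\eps_j$ away from the ends. Suppose that $\eps_j\le h\le h_0$ on an interval $\mathcal J$ of integers, and let $\ell=\lceil h^{-4}\rceil+1$. For $i<k$ in $\mathcal J$ with $k-i\le2\ell$, Proposition \ref{vir} gives
\begin{equation}\label{sum}
\sum_{i\le j<k}\eps_j^2\lesssim\eps_i+\eps_k+h^{10}.
\end{equation}
The right side is $O(h)$. So among any $\ell$ consecutive indices in $\mathcal J$, one has $\eps_i\lesssim h^{5/2}$. If $j$ has $\ell$ elements of $\mathcal J$ on each side, choose such indices $i<j<k$ and use \eqref{sum} again. This gives $\eps_j^2\lesssim h^{5/2}$, and hence $\eps_j\le h/2$ if $h_0$ is small.

Iterate until $h$ lies in $(\frac12\gamma^{1/10},\gamma^{1/10}]$. This discards $O(h^{-4})=O(\gamma^{-2/5})$ indices in total. It leaves an interval $\mathcal J$, possibly empty, on which $\eps_j\le h$.

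Use Proposition \ref{vir} with this $h$, and put $\Phi(s)=\gamma+s^2/\Sigma$. Since $h^{20}\le\gamma^2$,
$$D_{j+1}-D_j\ge(2-C\gamma^{c})\Phi(D_j)\qquad(j\in\mathcal J).$$
As $|D_j|+\Phi(D_j)\lesssim h$, we have $\Phi(s)\le(1+Ch)\Phi(D_j)$ for $|s-D_j|\le2\Phi(D_j)$. Therefore $\int_{D_j}^{D_{j+1}}ds/\Phi(s)\ge2-C\gamma^c$. Summing over $j$,
$$(2-C\gamma^c)\,\#\mathcal J\le\int_\R\frac{ds}{\gamma+s^2/\Sigma}=\pi\sqrt{\Sigma/\gamma}.$$
Together with \eqref{step}, this proves
$$\cS_-(m)\le(1+C\gamma^c)\,\frac\pi2\sqrt{\Sigma/\gamma}\ \|Q\|_{L^r}^q.$$
\end{proof}

\begin{proof}[Proof of the lower bound]
Let $\vartheta=m/M_*$ and $u(0)=\vartheta^{1/2}Q$. The solution is global and radial, and $\cE(u)=\vartheta\gamma$ by \eqref{gn}. The virial identity gives
$$\Im\int\bar u\,x\cdot\nabla u=2\vartheta\gamma t,\qquad\|xu(t)\|_2^2=\vartheta\Sigma\,\lambda(t)^2,\qquad\lambda(t)^2:=1+4\gamma t^2/\Sigma.$$
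Define $f_t(x)=e^{-i\gamma t|x|^2/\Sigma}\lambda(t)^{d/2}u(t,\lambda(t)x)$. These identities show that, for all $t$,
$$M(f_t)=m,\qquad\|xf_t\|_2^2=\vartheta\Sigma,\qquad\cE(f_t)=\vartheta\gamma.$$

We claim that $\inf_t\|f_t\|_{L^r}\ge\|Q\|_{L^r}-o(1)$ as $\gamma\to0$. Let $f_n$ be any sequence of such functions with $\gamma_n\to0$. By the uncertainty principle, $\ell_n=\|\nabla Q\|_2/\|\nabla f_n\|_2$ is bounded. So $\tilde f_n=\ell_n^{d/2}f_n(\ell_n\cdot)$ satisfies $\|\nabla\tilde f_n\|_2^2=M_*$ and $\cV(\tilde f_n)\to2M_*$.

Radial $H^1$ embeds compactly in $L^{2d/(d-1)}$, on which $\cV$ is continuous. A subsequence thus converges almost everywhere to an optimizer of \eqref{gn} whose mass and kinetic energy both equal $M_*$. Its modulus solves the ground state equation, and so equals $Q$ by Theorem \ref{known}. Fatou's lemma gives $\Sigma\le\liminf\ell_n^{-2}\Sigma$, that is, $\limsup\ell_n\le1$. A second use of Fatou's lemma gives
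$$\liminf\|f_n\|_{L^r}=\liminf\ell_n^{-2/q}\|\tilde f_n\|_{L^r}\ge\|Q\|_{L^r}.$$
This proves the claim. Consequently
$$\int_\R\|u(t)\|_{L^r}^q\,dt=\int_\R\frac{\|f_t\|_{L^r}^q}{\lambda(t)^2}\,dt\ge(1-o(1))\,\frac\pi2\sqrt{\Sigma/\gamma}\ \|Q\|_{L^r}^q,$$
which matches the upper bound.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Ba} V. Banica, Remarks on the blow-up for the Schr\"odinger equation with critical mass on a plane domain, Ann. Sc. Norm. Super. Pisa 3 (2004).
\bibitem{BV} P. B\'egout, A. Vargas, Mass concentration phenomena for the $L^2$-critical nonlinear Schr\"odinger equation, Trans. Amer. Math. Soc. 359 (2007).
\bibitem{Bo1} J. Bourgain, Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity, Int. Math. Res. Not. (1998).
\bibitem{Bo2} J. Bourgain, Global wellposedness of defocusing critical nonlinear Schr\"odinger equation in the radial case, J. Amer. Math. Soc. 12 (1999).
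\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$, Comm. Pure Appl. Math. 57 (2004).
\bibitem{CS} P. Constantin, J.-C. Saut, Local smoothing properties of dispersive equations, J. Amer. Math. Soc. 1 (1988).
\bibitem{D1} B. Dodson, Global well-posedness and scattering for the defocusing, $L^2$-critical nonlinear Schr\"odinger equation when $d\ge3$, J. Amer. Math. Soc. 25 (2012).
\bibitem{D2} B. Dodson, A determination of the blowup solutions to the focusing NLS with mass equal to the mass of the soliton, Ann. PDE 9 (2023).
\bibitem{DM} T. Duyckaerts, F. Merle, Scattering norm estimate near the threshold for energy-critical focusing semilinear wave equation, arXiv:0807.2916.
\bibitem{FLZ} S. Fan, G.-D. Li, J. Zhang, Symmetry, uniqueness and nondegeneracy of positive solutions of the Choquard equation, arXiv:2611.02980.
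\bibitem{GV} J. Ginibre, G. Velo, Quadratic Morawetz inequalities and asymptotic completeness in the energy space for nonlinear Schr\"odinger and Hartree equations, Quart. Appl. Math. 68 (2010).
\bibitem{GY} G. Gu, Z. Yang, Ground state uniqueness and quantitative stability for the mass-critical Hartree equation, arXiv:2611.01013.
\bibitem{IT} M. Ifrim, D. Tataru, Global solutions for 1D cubic defocusing dispersive equations: Part I, Forum Math. Pi 11 (2023).
\bibitem{KT} M. Keel, T. Tao, Endpoint Strichartz estimates, Amer. J. Math. 120 (1998).
\bibitem{KV} R. Killip, M. Visan, Nonlinear Schr\"odinger equations at critical regularity, Clay Math. Proc. 17 (2013).
\bibitem{Ma} Z. Ma, Scattering norm estimate near the threshold for the energy-subcritical NLS, arXiv:2509.01505.
\bibitem{MMRZ} Z. Ma, C. Miao, M. Rosenzweig, J. Zheng, Global well-posedness and scattering for mass-critical Hartree equation, arXiv:2609.28454.
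\bibitem{MMZ} Z. Ma, C. Miao, J. Zheng, Classification of minimal-mass blowup solutions to the mass-critical Hartree equation at the $L^2$-critical level, arXiv:2610.15460.
\bibitem{MR} F. Merle, P. Rapha\"el, The blow-up dynamic and upper bound on the blow-up rate for critical nonlinear Schr\"odinger equation, Ann. of Math. 161 (2005).
\bibitem{MXZ1} C. Miao, G. Xu, L. Zhao, The Cauchy problem of the Hartree equation, J. Partial Differential Equations 21 (2008).
\bibitem{MXZ2} C. Miao, G. Xu, L. Zhao, Global well-posedness and scattering for the mass-critical Hartree equation with radial data, J. Math. Pures Appl. 91 (2009).
\bibitem{PV} F. Planchon, L. Vega, Bilinear virial identities and applications, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).
\bibitem{T} T. Tao, Global well-posedness and scattering for the higher-dimensional energy-critical nonlinear Schr\"odinger equation for radial data, New York J. Math. 11 (2005).
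\bibitem{TVZ} T. Tao, M. Visan, X. Zhang, Minimal-mass blowup solutions of the mass-critical NLS, Forum Math. 20 (2008).
\bibitem{Wa} J. Wang, A new proof of global well-posedness for the mass-critical nonlinear Schr\"odinger equation and its extension to Hamiltonian systems, arXiv:2611.41180.
\bibitem{We} M. I. Weinstein, Modulational stability of ground states of nonlinear Schr\"odinger equations, SIAM J. Math. Anal. 16 (1985).
\end{thebibliography}
\end{document}
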